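\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EExt}{\mathcal{E}\!xt}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rank}{rank}

\title[Parametrized Curves of Arbitrary Genus in Grassmannians]
{A Compactification of the Space of Parametrized Curves of Arbitrary Genus in Grassmannians}
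\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shao's normal crossings compactification of the space of maps from $\PP^1$ to a Grassmannian is extended to nonspecial maps from a curve of any genus. For hyperelliptic curves it is an explicit iterated blowup of the main component of a Quot scheme, in every characteristic. For arbitrary curves it exists outside a finite set of characteristics, which depends neither on the degree nor on the dimension of the ambient vector space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective curve $C$ of genus $g$ over an algebraically closed field $\Bbbk$, an $n$-dimensional vector space $V$, and an integer $0<r<n$. Write $\Gr$ for the Grassmannian of $r$-dimensional quotients of $V$. A morphism $C\to\Gr$ of degree $d$ amounts to a locally free quotient $V_C\surj F$ of rank $r$ and degree $d$. We call it \emph{nonspecial} if $H^1(C,F)=0$. The nonspecial maps form a smooth open subset $\mathring{Q}_d$ of $\Mor_d(C,\Gr)$, which we assume to be nonempty. It is the whole space if $g=0$, or if $r=1$ and $d\geq 2g-1$. In general, the codimension of its complement tends to infinity with $d$. For $g=0$, Shao \cite{Shao} compactified $\mathring{Q}_d$ by a nonsingular projective variety whose boundary is a divisor with simple normal crossings. We do the same in higher genus, a problem raised for maps to projective space in \cite{HLS}.

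Let $Q_d$ be the Quot scheme of quotients of $V_C$ of rank $r$ and degree $d$, with universal quotient $\cF$ and projection $\pi:C\times Q_d\to Q_d$. Let $\overline Q_d$ be the closure of $\mathring{Q}_d$ in $Q_d$. The construction has three stages:
\[
\widetilde Q_d\longrightarrow Q_d'\longrightarrow Q_d^+\longrightarrow\overline Q_d .
\]
Serre duality gives a homomorphism $\cF\to\omega_C\boxtimes R^1\pi_*\cF$. The first stage is a canonical modification, after which the kernel $\cF'$ of this homomorphism is flat. The second makes the space nonsingular and turns the support of $R^1\pi_*\cF$ into a divisor with simple normal crossings. The third consists of Shao's determinantal blowups, performed for $\cF'$ in place of $\cF$. Our main result is

\begin{thm}\label{Goal}
There are integers $p_0(g,r)$ with the following property. Suppose that either
\begin{enumerate}
\item[(a)] $g\leq 2$ or $C$ is hyperelliptic, and the characteristic of $\Bbbk$ is arbitrary; or
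\item[(b)] $C$ is arbitrary, and the characteristic of $\Bbbk$ is zero or greater than $p_0(g,r)$.
\end{enumerate}
Then, for all $n$ and $d$, the morphism $\widetilde Q_d\to\overline Q_d$ is an isomorphism over $\mathring{Q}_d$, and
\begin{enumerate}
\item $\widetilde Q_d$ is irreducible, nonsingular and projective;
\item $\widetilde Q_d\setminus\mathring{Q}_d$ is a divisor with simple normal crossings.
\end{enumerate}
\end{thm}

In case (a) all the centers are written down in terms of Fitting ideals, and for $g=0$ we recover Shao's variety. For large $d$, the theorem resolves the singularities of the entire Quot scheme, and hence those of $\Mor_d(C,\Gr)$; see Proposition \ref{Basic}(2). As for compactifying the full space of maps, we obtain

\begin{cor}\label{Projective}
Assume {\rm(a)}, or {\rm(b)} with $r=1$. For all $n\geq2$ and $d\geq 2g-1$, the space $\Mor_d(C,\PP^{n-1})$ has a nonsingular projective compactification with simple normal crossings boundary. If $g\geq1$ and $d\geq 3g$, the projective spaces are the only Grassmannians for which $\Mor_d(C,\Gr)$ has such a compactification.
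\end{cor}

The point of (b) is that $p_0$ is independent of $n$ and $d$. For a single triple $(g,n,d)$, a compactification in large characteristic comes from Hironaka's theorem by spreading out. The bound in \cite{BGMW} depends on the equations of the variety, and the one recently sketched in \cite{Report} depends on its dimension. Since $\dim\mathring{Q}_d=nd+r(n-r)(1-g)$, these methods reach only finitely many degrees in a given positive characteristic. We do not estimate $p_0(g,r)$, and we do not know whether the restriction on the characteristic can be dropped in (b). Nor do we show that $\mathring{Q}_d$ can be replaced by the full smooth locus of $\Mor_d(C,\Gr)$ when the latter is larger.

The third stage goes back to Vainsencher's complete collineations \cite{Vai}, by way of \cite{HLS,Shao}; its modular meaning in genus zero is given in \cite{HS}. Quot schemes of large degree in higher genus were studied in \cite{BDW,PR}. For stable maps to projective space, where the curve varies, desingularizations in genus one and two were found by Vakil and Zinger \cite{VZ} and by Hu, Li and Niu \cite{HLN}. From the work of Hu and Li \cite{HL,Hu} we take two ideas: diagonalizing a direct image complex by blowing up its minors, and pulling a resolution back from an auxiliary stack. The passage from $\cF$ to $\cF'$ is an elementary modification in the manner of Langton \cite{Lan}, combined with flattening \cite{RG}.

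Here is an outline of the proof. In \S3 we construct $Q_d^+$ and bound the sheaf $\cF/\cF'$, which we call the core of $\cF$, in terms of $g$ and $r$. In \S4 we define a stack $\cB$ of cores, which is of finite type and does not involve $n$ or $d$. The key result is Theorem \ref{Key}, valid for every curve in every characteristic: a smooth cover of $Q_d^+$ is smooth over $\cB$, and along the fibers the torsion of $\cF'$ deforms freely. It therefore suffices to resolve $\cB$. In \S5 we do this by hand in case (a), where the cores that occur are pencils of linear maps, and by spreading out from characteristic zero in case (b). The third stage is analyzed in \S6.

\section{Preliminaries}

Schemes and algebraic stacks are locally of finite type over $\Bbbk$ unless stated otherwise. Sheaves are coherent and points are $\Bbbk$-points. We put $\omega:=\omega_C$ and $C_S:=C\times S$, and write $\pi$ for any projection to $S$. The restriction of a sheaf $G$ on $C_S$ to the fiber over $s$ is $G_s$. We often omit pullbacks from the notation. The groups $\Ext^2$ vanish on $C$, and the stack $\Coh_{r,d}$ of sheaves of rank $r$ and degree $d$ on $C$ is smooth and irreducible.

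Let $S$ be reduced. A sheaf $G$ on $S$ or on $C_S$ is \emph{vertical} if it vanishes over a dense open subset of $S$. It is \emph{thin} if in addition its Tor-dimension over $S$ is at most one. A morphism $S'\to S$ is \emph{admissible} if $S'$ is reduced and the vertical sheaves under consideration remain vertical on $S'$. Smooth morphisms are admissible.

\begin{lemma}\label{Thin}
Let $S$ be reduced.
\begin{enumerate}
\item If $G$ is thin and $S'\to S$ is admissible, then $\Tor_1^S(G,\cO_{S'})=0$ and $G_{S'}$ is thin.
\item A vertical sheaf $T$ on $S$ is thin if and only if $\Fitt_0T$ is invertible. A surjection between thin sheaves on $S$ with the same $\Fitt_0$ is an isomorphism. If all Fitting ideals of $T$ are invertible, then locally $T\simeq\bigoplus\cO/(a_i)$ with $a_1\mid a_2\mid\cdots$.
\item For a vertical sheaf $G$ on $C_S$, there is an admissible proper birational morphism $S^G\to S$ such that an admissible $S'\to S$ lifts to $S^G$ if and only if $G_{S'}$ is thin. The lift is unique. If $S$ is a projective scheme, so is $S^G$.
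\end{enumerate}
\end{lemma}
\begin{proof}
(1) Locally $G=G_0/G_1$ with $G_0$ and $G_1$ flat over $S$. The kernel of $G_{1,S'}\to G_{0,S'}$ is a vertical subsheaf of a flat sheaf over a reduced base, so it is zero.

(2) A thin sheaf is locally the cokernel of a square matrix whose determinant is a nonzerodivisor. Conversely, if $\Fitt_0T$ is invertible, it is locally generated by one maximal minor of a presentation matrix. By Cramer's rule, the columns of that minor span all the others. For the second assertion, present the two sheaves by square matrices on the same generators. One matrix is the other times a matrix with unit determinant. For the third, one entry of a presentation matrix locally divides all the others; clear its row and column and use induction.

(3) Choose a presentation $P_1\to P_0\to G\to0$ by vector bundles. Over the open set where $G=0$, the quotient $P_1\surj P_0$ is a section of the relative Quot scheme of $P_1$. Let $S^G$ be the closure of this section. For admissible $S'$, the image of $P_{1,S'}\to P_{0,S'}$ is the only quotient of $P_{1,S'}$ that extends the generic one and has no nonzero vertical subsheaf. Hence $S'$ lifts to $S^G$ exactly when this image is flat, that is, when $G_{S'}$ is thin. Presentations exist globally if $S$ is a projective scheme. In general the local constructions glue by the universal property.
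\end{proof}

We say that a reduced stack $\cS$ \emph{classifies} certain families if, for reduced schemes $S$, these families correspond to the admissible morphisms $S\to\cS$, compatibly with admissible pullback. Two reduced stacks that classify the same families are isomorphic. Indeed, smooth atlases and their fiber powers are admissible, so descent produces morphisms in both directions, and they are mutually inverse.

For example, let $A$ be a thin sheaf on $S$, with local resolutions $0\to A_1\to A_0\to A\to0$ by vector bundles. The quotient stacks $[A_0/A_1]$ of the total spaces glue to a stack $\mathbb V(A)$, which is smooth over $S$ with irreducible fibers. By Lemma \ref{Thin}(1), it classifies admissible morphisms $S'\to S$ together with a section of $A_{S'}$.

Now let $Y\to B$ be a smooth morphism and $G$ a $Y$-flat sheaf on $C_Y$. A first-order deformation of $y\in Y$ within its fiber over $B$ has a Kodaira--Spencer class in $\Ext^1(G_y,G_y)$. We call $G$ \emph{versal over $B$} if, for every $y$, these classes map onto $H^0(\EExt^1(G_y,G_y))$. This property is preserved by base change in $B$ and by smooth pullback in $Y$.

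Finally, we need the functorial form of Hironaka's theorem \cite[Theorems 3.35 and 3.36]{Kol}. By descent it also applies to stacks of finite type.

\begin{thm}\label{Hironaka}
In characteristic zero, one can assign to each reduced scheme $S$ of finite type with a smooth dense open subset $S^\circ$ a finite sequence of blowups with centers over $S\setminus S^\circ$, such that the last term is smooth and the complement of $S^\circ$ in it is a union of smooth divisors meeting transversally. The sequence and these divisors are compatible with pullback by smooth surjections.
\end{thm}

\section{The Quot scheme and its special locus}

The \emph{special locus} of $Q_d$, or of a space over it, is the support of $R^1\pi_*\cF$. We denote by $E$ the kernel of a quotient $V_C\surj F$. Over $\mathbb C$, the irreducibility in part (2) below is known from \cite{BDW,PR}.

\begin{prop}\label{Basic}
\begin{enumerate}
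\item The complement of the special locus in $Q_d$ is smooth and irreducible, and on it $\cF$ is versal over $\Bbbk$.
\item The special locus has codimension at least $d-c$ in every component of $Q_d$, with $c$ independent of $d$. Thus for large $d$ the scheme $Q_d$ is integral and equal to $\overline Q_d$.
\item If $g\geq1$, $d\geq3g$ and $2\leq r\leq n-2$, then $\Mor_d(C,\Gr)$ is singular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This complement is open in the vector bundle with fibers $\Hom(V,H^0(F))$ over the open substack of $\Coh_{r,d}$ where $H^1(F)=0$.

(2) Every component of $Q_d$ has dimension at least $\chi(E^\vee\otimes F)=nd+O(1)$. If $H^1(F)\neq0$, some nonzero $\varphi:V_C\to\omega$ kills $E$. The bundles $V_\varphi:=\ker\varphi$ have rank $n-1$ and form a bounded family. The tangent space $\Hom(E,V_\varphi/E)$ of the Quot scheme of $V_\varphi$ has dimension $(n-1)d+O(1)$, since $\Ext^1(E,V_\varphi/E)$ is a quotient of $\Ext^1(V_\varphi,V_\varphi)$. So the special locus has dimension at most $(n-1)d+O(1)$. For large $d$ it follows that $Q_d$ is irreducible of the expected dimension. It is then a generically smooth local complete intersection, hence reduced.

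(3) Write $V=V_1\oplus V_2$ with $\dim V_1=r-1$, so that $\dim V_2\geq3$. Let $\Lambda$ be a line bundle of degree $d$, generated by two sections $s_0,s_1$. As $h^0(\Lambda)>2g$, there is a section $s_2$ with
\[
s_2H^0(\omega)\not\subset s_0H^0(\omega)+s_1H^0(\omega).
\]
For $t\in\mathbb A^1$, the surjection $(s_0,s_1,ts_2,0,\dots,0):V_{2,C}\surj\Lambda$ defines a quotient $F=V_{1,C}\oplus\Lambda$ of $V_C$. Since $H^1(\Lambda)=0$, we have $H^1(E^\vee\otimes\Lambda)=0$, so
\[
h^1(E^\vee\otimes F)=(r-1)\dim\ker\big(V_2\otimes H^0(\omega)\to H^0(\Lambda\otimes\omega)\big).
\]
This number jumps at $t=0$, and so does the dimension of the tangent space $H^0(E^\vee\otimes F)$.
\end{proof}

For the rest of \S3 and in \S4 we assume $g\geq1$. For a sheaf $G$ on $C_S$, put $T(G):=R^1\pi_*G$. Relative duality gives
\begin{equation}\label{Duality}
\Hom(G,\omega\boxtimes A)=\Hom(T(G),A)
\end{equation}
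for every sheaf $A$ on $S$. The identity of $T(G)$ corresponds to a homomorphism
\[
\tau_G:G\to\omega\boxtimes T(G).
\]
Let $M(G)$ be its image and $N(G)$ its cokernel. Both $T(G)$ and $N(G)$ commute with all base changes.

Let $S$ be reduced. We say that $G$ is \emph{prepared} if $T(G)$ and $N(G)$ are thin. In that case $M(G)$ is thin, and it commutes with admissible base change by Lemma \ref{Thin}(1). A \emph{core} is a prepared sheaf $M$ for which $\tau_M$ is injective. The composite
\[
T(G)\surj T(M(G))\to T(\omega\boxtimes T(G))=T(G)
\]
is the identity, so $T(M(G))=T(G)$ for every $G$. If $G$ is prepared, $M(G)$ is therefore a core, which we call the core of $G$.

Whenever $T(G)$ is vertical, we can blow up $\Fitt_0T(G)$ and then apply Lemma \ref{Thin}(3) to $N(G)$. The result $S^+\to S$ is universal among the admissible morphisms that make $G$ prepared. We define
\[
Q_d^+:=(\overline Q_d)^+,\qquad \cF':=\ker(\cF\to M(\cF))\ \text{ on } C_{Q_d^+}.
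\]
Thus $Q_d^+$ is a projective variety which classifies the prepared flat quotients of $V_C$ of rank $r$ and degree $d$. The sheaf $\cF'$ is flat. Off the special locus, $Q_d^+=Q_d$ and $\cF'=\cF$.

\begin{lemma}\label{Open}
Let $G\surj M$ be a surjection onto a core on $C_S$. There is an open subset $S_0\subset S$ such that a morphism $S'\to S$, admissible for $M$, lands in $S_0$ if and only if $G_{S'}$ is prepared with core $M_{S'}$.
\end{lemma}
\begin{proof}
The last condition says that $T(G_{S'})\surj T(M_{S'})$ is an isomorphism. As $\Fitt_0T(M)$ is invertible and contains $\Fitt_0T(G)$, we can write $\Fitt_0T(G)=I\cdot\Fitt_0T(M)$. By Lemma \ref{Thin}(2), the condition is equivalent to $I\cO_{S'}=\cO_{S'}$.
\end{proof}

For a core $M$ and a point $s$, put $M_s^-:=\Tor_1^S(M,\Bbbk(s))$. Since $M$ is the cokernel of an injection of flat sheaves that is generically bijective, $M_s^-$ and $M_s$ have the same rank and degree. Since $N(M)$ and $T(M)$ are thin, there is an inclusion
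\begin{equation}\label{Inclusion}
M_s^-\subset\omega\otimes\Tor_1^S(T(M),\Bbbk(s))\simeq\omega^{\oplus h^1(M_s)}.
\end{equation}

We fix the following data, none of which depends on $n$ or $d$:
\[
h:=gr,\qquad b:=h(2g-1)+1,\qquad P:=(L^{-1})^{\oplus b}.
\]
Here $L:=\omega^{h+2}$ if $g\geq2$, and $L$ is any line bundle of degree $2$ if $g=1$. In both cases $\deg L\geq2g$ and $\deg L>(h+1)(2g-2)$.

\begin{prop}\label{Bounds}
Let $M=M(\cF)$ and $s\in Q_d^+$.
\begin{enumerate}
\item The sheaves $\cF_s\otimes L$, $M_s\otimes L$ and $\cF'_s\otimes L$ have no $H^1$.
\item For a general homomorphism $P\to\cF_s$, the composite $P\to M_s$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
There is a generically surjective map $\cO_C^r\to\cF_s$, so $h^1(M_s)\leq h^1(\cF_s)\leq h$. The sheaf $M_s$ is globally generated. Hence \eqref{Inclusion} gives
\[
\rank M_s\leq h,\qquad 0\leq\deg M_s=\deg M_s^-\leq h(2g-2).
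\]

(1) The first two sheaves are quotients of $V\otimes L$. The sheaf $\cF'_s$ is an extension of $K:=\ker(\cF_s\to M_s)$ by $M_s^-$. A line bundle quotient of $M_s^-$ has degree at least $-h(2g-2)$, because its kernel lies in $\omega^{\oplus h}$. The same bound holds for a line bundle quotient $\Lambda$ of $K$. Indeed, the induced extension of $M_s$ by $\Lambda$ is a quotient of $\cF_s$, so it has nonnegative degree. Thus neither $K$ nor $M_s^-$ has a nonzero map to $\omega\otimes L^{-1}$, and we conclude by Serre duality.

(2) The torsion of $M_s$ has length at most $\deg M_s$, so the fibers of $M_s$ have dimension at most $b-1$. The sheaf $\cF_s\otimes L$ is globally generated. The $b$-tuples of its sections that fail to generate $M_s\otimes L$ at a given point of $C$ therefore have codimension at least two.
\end{proof}

\section{A model for the boundary}

\begin{prop}
There is a reduced stack $\cB$ of finite type which classifies the quotients $P\surj M$ such that $M$ is a core and $R^1\pi_*(M\otimes L)=0$. The locus $M=0$ is a dense open point $o\in\cB$.
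\end{prop}
\begin{proof}
For such a quotient, the kernel $H$ is flat, and $H_s$ is an extension of a subsheaf of $P$ by $M_s^-$. By \eqref{Inclusion}, $H_s$ is a vector bundle whose subsheaves have slope at most $2g-2$. It has the rank and degree of $P$. The pairs consisting of such a bundle $H$ and an arbitrary homomorphism $u:H\to P$ form a stack of finite type. The locus where $u$ is bijective is an open point $o$. On its reduced closure $\bar o$, the cokernel $G$ of $u$ is thin.

On $\bar o^+$, the kernel of $G\to M(G)$ commutes with admissible base change, by Lemma \ref{Thin}(1). We obtain $\cB$ from $\bar o^+$ by removing the image of the support of this kernel, and the support of $R^1\pi_*(G\otimes L)$.
\end{proof}

We must be able to compare two presentations of one core. On $\cB$, the complex $R\pi_*(M\otimes L)$ is perfect of amplitude $[-1,1]$, and its only cohomology is in degree zero. So $\pi_*(M\otimes L)$ is thin and commutes with admissible base change. An open substack
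\[
\cR\subset\mathbb V\big(\pi_*(M\otimes L)^{\oplus b}\big)
\]
therefore classifies the cores as above with \emph{two} surjections from $P$. Its projection $\rho_1:\cR\to\cB$ is smooth and surjective. Exchanging the two surjections is an automorphism of $\cR$, so the other projection $\rho_2:\cR\to\cB$ is smooth and surjective too.

By Proposition \ref{Bounds}, the spaces $\Hom(P,\cF_s)$ form a vector bundle over $Q_d^+$. Let $W$ be the open subset of its total space where $P\to M(\cF)_s$ is surjective. Then $W\to Q_d^+$ is smooth and surjective with irreducible fibers, and the quotient $P\surj M(\cF)$ defines a morphism
\[
\psi:W\to\cB .
\]

\begin{thm}\label{Key}
The morphism $\psi$ is smooth, and $\cF'$ is versal over $\cB$.
\end{thm}
\begin{proof}
We rebuild $W$ from $\cB$ in two smooth steps. Let $u:H\to P$ be the universal homomorphism on $C_\cB$, with cokernel $M$. Let $\cY\to\cB$ be the stack of pairs $(F',v)$, where $F'$ is a flat family of sheaves of rank $r$ and degree $d$ and $v:H\to F'$ is a homomorphism, subject to two open conditions on the fibers: $H^1(F'\otimes L)=0$, and $(u,-v):H\to P\oplus F'$ is injective. The exact sequence
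\begin{equation}\label{Pushout}
0\to H\to P\oplus F'\to F\to0
\end{equation}
defines a flat sheaf $F$ on $C_\cY$, and it remains exact on every fiber.

Restrict everything to a point of $\cY$. Since $\Ext^1(P,F')=0$, the sequence \eqref{Pushout} gives an exact sequence
\begin{equation}\label{Exts}
\Ext^1(F,F')\to\Ext^1(F',F')\xrightarrow{v^*}\Ext^1(H,F')\to0 .
\end{equation}
Consider a lifting problem for $\cY\to\cB$ along a small extension of Artin rings. The sheaf $F'$ can be lifted, because $\Coh_{r,d}$ is smooth. The obstruction to lifting $v$ then lies in $\Ext^1(H,F')$. Changing the lift of $F'$ by $\xi\in\Ext^1(F',F')$ changes the obstruction by $v^*\xi$. As $v^*$ is surjective, $\cY\to\cB$ is smooth.

The same description shows that the Kodaira--Spencer classes of $F'$ along the fiber fill $\ker v^*$. By \eqref{Exts}, this is the image of $\Ext^1(F,F')$. Both arrows in
\[
\Ext^1(F,F')\to H^0(\EExt^1(F,F'))\to H^0(\EExt^1(F',F'))
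\]
are surjective. For the first, this is because $C$ is a curve. For the second, it follows from \eqref{Pushout}, since $H$ and $P$ are locally free and the sheaves $\EExt^1$ have finite length. Hence $F'$ is versal over $\cB$.

Being smooth over $\cB$, the stack $\cY$ is reduced and admissible over $\cB$. On it, \eqref{Pushout} yields $0\to F'\to F\to M\to0$. Let $\cY_0\subset\cY$ be the open substack that Lemma \ref{Open} attaches to $F\surj M$. On $\cY_0$ the sheaf $T(F)$ is thin. Represent $R\pi_*F$ locally by a map $A^0\to A^1$ of vector bundles. Its image is locally free, and it still injects into $A^1$ after any admissible base change. So its kernel $\pi_*F$ is a vector bundle that commutes with admissible base change. Let $\mathcal W$ be the open substack of the total space of $V^\vee\otimes\pi_*F$ over $\cY_0$ where $V_C\to F$ is surjective. Then $\mathcal W$ is smooth over $\cB$, and $F'$ is versal on it.

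By construction, $\mathcal W$ classifies the prepared flat quotients $V_C\surj F$ of rank $r$ and degree $d$, together with a homomorphism $P\to F$ that is surjective onto the core $M(F)$. Here $F'$ and $H$ are recovered as the kernels of the maps from $F$ and $P$ to $M(F)$. The two vanishing conditions imposed in $\cB$ and $\cY$ hold automatically, by Proposition \ref{Bounds}(1). The variety $W$ classifies the same families, so $W\simeq\mathcal W$ over $\cB$.
\end{proof}

\section{Successive blowups and the main theorem}

We begin with the last stage. Let $G$ be a $Y$-flat sheaf of rank $r$ on $C_Y$. It locally has a free resolution of length one, so $G^\e:=\EExt^1(G,\cO)$ commutes with base change. Its support is finite over $Y$. Following \cite{Shao}, put
\[
J_e(G):=\Fitt_{e-1}(\pi_*G^\e),\qquad e\geq1.
\]
The zeros of $J_e(G)$ are the points $y$ for which the torsion of $G_y$ has length at least $e$. The next proposition is a relative form of Shao's theorem. Its proof is independent of the preceding sections, and we postpone it to \S6.

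\begin{prop}\label{Torsion}
Let $Y\to B$ be a smooth morphism of smooth stacks, and suppose that $G$ is versal over $B$. The blowup $\widetilde Y$ of $\prod_eJ_e(G)$ is smooth over $B$. There are effective divisors $D_e$ on it with
\begin{equation}\label{Divisors}
J_e(G)\,\cO_{\widetilde Y}=\cO_{\widetilde Y}\Big(-\sum_{j\geq e}(j-e+1)D_j\Big),
\end{equation}
and the intersection of any $l$ of them is empty or smooth over $B$ of codimension $l$.
\end{prop}

Let $Q_d'\to Q_d^+$ be a projective birational morphism of varieties that is an isomorphism off the special locus. We call it \emph{good} if there are smooth morphisms
\[
Q_d'\longleftarrow Y\longrightarrow B
\]
with the following properties:
\begin{enumerate}
\item[(i)] $Y\to Q_d'$ is surjective with irreducible fibers;
\item[(ii)] $B$ is smooth, and the special locus of $Y$ is the preimage of a divisor with simple normal crossings on $B$;
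\item[(iii)] $\cF'$ is versal over $B$.
\end{enumerate}
The second stage consists in finding a good $Q_d'$.

Suppose first that $g\geq1$ and that there is a morphism $\gamma:C\to\PP^1$ of degree two. We write $\cO(1)$ also for $\gamma^*\cO(1)$. In every characteristic, $\omega=\gamma^*\cO(g-1)$, all sections of $\omega$ come from $\PP^1$, and there is an exact sequence
\begin{equation}\label{Double}
0\to\cO_{\PP^1}\to\gamma_*\cO_C\to\cO_{\PP^1}(-g-1)\to0 .
\end{equation}
Let $x,y$ be homogeneous coordinates on $\PP^1$. Given sheaves $T_0,T_1$ on $S$, we call a pair $\alpha,\beta:T_0\to T_1$ a \emph{pencil} if
\[
x\alpha+y\beta:H^0(\PP^1,\cO(g-1))\otimes T_0\to H^0(\PP^1,\cO(g))\otimes T_1
\]
is surjective. This is an open condition on $S$. A pencil defines a sheaf $M_{\alpha,\beta}$ on $C_S$ by the exact sequence
\begin{equation}\label{Pencil}
0\to M_{\alpha,\beta}\to\omega\boxtimes T_0\xrightarrow{x\alpha+y\beta}\omega(1)\boxtimes T_1\to0 .
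\end{equation}

\begin{lemma}\label{Kronecker}
\begin{enumerate}
\item For any pencil, $T(M_{\alpha,\beta})=T_0$ and the inclusion in \eqref{Pencil} is $\tau_{M_{\alpha,\beta}}$. In particular, $M_{\alpha,\beta}$ is a core if $T_0$ and $T_1$ are thin.
\item If $F$ is a quotient of $V_{C_S}$, the sequence $0\to M(F)\to\omega\boxtimes T(F)\to N(F)\to0$ has the form \eqref{Pencil}, with $T_i=R^1\pi_*F(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\to M_0\to\cO(g-1)\boxtimes T_0\to N_0\to0$ be an exact sequence on $\PP^1_S$ with $R^1\pi_*M_0=0$. By \eqref{Double}, the map $T(\gamma^*M_0)\to T(\omega\boxtimes T_0)=T_0$ is identified with
\[
R^1\pi_*M_0(-g-1)\to R^1\pi_*(\cO(-2)\boxtimes T_0).
\]
It is thus bijective if and only if $R\pi_*N_0(-g-1)=0$. By the resolution of the diagonal of $\PP^1$, this means that $N_0=\cO(g)\boxtimes T_1$ for some sheaf $T_1$ on $S$. The kernel of a pencil on $\PP^1_S$ has no $R^1\pi_*$, so (1) follows.

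In (2), the map $V_{C_S}\to\omega\boxtimes T(F)$ is pulled back from $\PP^1_S$. Since $\gamma$ is flat, $M(F)=\gamma^*M_0$, where $M_0$ is the image on $\PP^1_S$. Being a quotient of a trivial bundle, $M_0$ has no $R^1\pi_*$. As $T(M(F))=T(F)$, the first paragraph shows that $M_0$ is the kernel of a pencil. Any map $F\to\omega(-1)\boxtimes A$ factors through $M(F)$, as one sees by choosing an inclusion $\omega(-1)\subset\omega$. By \eqref{Duality} and \eqref{Double},
\[
R^1\pi_*F(1)=R^1\pi_*M(F)(1)=R^1\pi_*M_0(-g)=T_1.\qedhere
\]
\end{proof}

We can now define $Q_d'$ explicitly. On $\overline Q_d$, blow up the product of all the Fitting ideals of
\[
T_0:=R^1\pi_*\cF\quad\text{and}\quad T_1:=R^1\pi_*\cF(1).
\]
Both sheaves are locally generated by $h$ elements. After this blowup they are locally isomorphic to
\begin{equation}\label{Standard}
\bigoplus_{i=1}^h\cO/(a_i)\quad\text{and}\quad\bigoplus_{j=1}^h\cO/(a_j'),\qquad a_i=t_1\cdots t_i,\quad a_j'=t_1'\cdots t_j',
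\end{equation}
where the $t_i$ and $t_j'$ are nonzerodivisors. The ideals $(t_i)$ and $(t_j')$ are determined by the Fitting ideals, so they are globally defined. Let $Q_d'$ be the further blowup of $\prod_{i,j}(a_i,a_j')$. By Lemma \ref{Kronecker}, $\cF$ is prepared on $Q_d'$, so $Q_d'$ maps to $Q_d^+$.

\begin{prop}\label{Hyperelliptic}
This morphism $Q_d'\to Q_d^+$ is good, in every characteristic.
\end{prop}
\begin{proof}
Regard $t_i,t_j'$ as coordinates on $\mathbb A^{2h}$, and let $B$ be the blowup of $\prod_{i,j}(a_i,a_j')$ there. At each point of $B$, the elements $a_i,a_j'$ are pairwise comparable under divisibility. So $B$ is covered by charts indexed by the shuffles $c_1,\dots,c_{2h}$ of the two sequences, with coordinate rings
\[
\Bbbk[c_1,c_2/c_1,\dots,c_{2h}/c_{2h-1}].
\]
Hence $B$ is smooth, and the zeros of $a_ha_h'$ form a divisor with simple normal crossings. Denote by $T_0^B,T_1^B$ the sheaves \eqref{Standard} on $B$.

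If one of two nonzerodivisors $a,a'$ divides the other, then $\HHom(\cO/(a),\cO/(a'))\simeq\cO/(a,a')$ is thin and commutes with admissible base change. The pencils $\alpha,\beta:T_0^B\to T_1^B$ are therefore classified by an open substack of $\mathbb V(\HHom(T_0^B,T_1^B)^{\oplus2})$. Restrict to the open part where $R^1\pi_*(M_{\alpha,\beta}\otimes L)=0$, and add the choice of a surjection $P\surj M_{\alpha,\beta}$, as in the construction of $\cR$. We obtain a smooth $B$-stack $\cS$ with a morphism $\cS\to\cB$. Put
\[
Y:=\cS\times_\cB W .
\]
By Theorem \ref{Key}, $Y$ is smooth over $\cS$, hence over $B$, and (iii) holds.

By Lemma \ref{Kronecker}, the sequence \eqref{Pencil} is functorial in $M_{\alpha,\beta}$. To give a pencil and an isomorphism $M(\cF)\simeq M_{\alpha,\beta}$ is thus the same as to give isomorphisms $T_i\simeq T_i^B$ for $i=0,1$. Consequently $Y$ classifies the following data: an admissible morphism to $W\times_{Q_d^+}Q_d'$, generators of the ideals $(t_i)$ and $(t_j')$, and isomorphisms of $T_0,T_1$ with the sheaves \eqref{Standard}. The generators form a torsor under a torus. By Lemma \ref{Thin}(2), the isomorphisms are just the surjective homomorphisms. They form open substacks of the stacks $\mathbb V(\HHom(T_i,T_i^B))$, and these meet every fiber. So $Y\to Q_d'$ is smooth and satisfies (i). Finally, $T_1$ is a quotient of $T_0$ by \eqref{Pencil}, so the special locus of $Y$ is the zero set of $a_ha_h'$. This proves (ii).
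\end{proof}

We turn to arbitrary curves.

\begin{prop}\label{Large}
For $g\geq2$ there is an integer $p_0(g,r)$ such that a good $Q_d'$ exists for all $C$, $n$ and $d$, whenever the characteristic is zero or greater than $p_0(g,r)$.
\end{prop}
\begin{proof}
Call a sequence of blowups $\cB'\to\cdots\to\cB$ an \emph{invariant resolution} if its centers avoid $o$, the stack $\cB'$ is smooth, $\cB'\setminus o$ is a divisor with simple normal crossings, and the pullbacks of the sequence by $\rho_1$ and $\rho_2$ coincide. In characteristic zero, Theorem \ref{Hironaka} provides one: both pullbacks are the sequence assigned to $\cR$ and its open point $M=0$.

Let $Z$ be the Hilbert scheme over $\mathbb Z$ of smooth tricanonically embedded curves of genus $g$. It is of finite type, and every curve of genus $g$ occurs as a geometric fiber of its universal family. Let $Z'\subset Z$ be an integral closed subscheme whose function field has characteristic zero. Over its geometric generic point we have $\cB$, $\cR$, $\rho_1$, $\rho_2$ and an invariant resolution. These data are finitely presented, so they extend over an integral scheme $Z''$ of finite type that dominates $Z'$. Apart from operations that commute with every base change, they were obtained by forming finitely many closures, kernels, images and blowups. By generic flatness, these operations also commute with restriction to the fibers once $Z''$ is shrunk. Shrinking again, we can make $\cB'$ smooth over $Z''$ and its boundary a relative divisor with simple normal crossings. Thus an invariant resolution exists at all geometric points of a dense open subset of $Z'$.

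By noetherian induction, the geometric points of $Z$ without an invariant resolution lie over finitely many primes. Let $p_0(g,r)$ bound these primes. It does not depend on $n$ or $d$, because $\cB$ and $\cR$ do not.

Now take an invariant resolution and pull it back by the smooth morphism $\psi$. We get a sequence of blowups of $W$ ending with $Y:=W\times_\cB\cB'$. On $W\times_{Q_d^+}W$ the core of $\cF$ carries two surjections from $P$. They define a morphism to $\cR$ whose composite with $\rho_i$ is $\psi\circ{\rm pr}_i$. The two pullbacks of our sequence to $W\times_{Q_d^+}W$ therefore agree. By descent of the successive centers, the sequence comes from a sequence of blowups $Q_d'\to\cdots\to Q_d^+$, and $Y=W\times_{Q_d^+}Q_d'$. With $B:=\cB'$, properties (i)--(iii) follow from Theorem \ref{Key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Goal}]
If $g=0$, put $Y=Q_d'=Q_d^+=Q_d$ and $\cF'=\cF$, and let $B$ be a point. Then (i)--(iii) hold by Proposition \ref{Basic}(1). Every curve of genus one or two is a double cover of $\PP^1$. So in all remaining cases, Proposition \ref{Hyperelliptic} or \ref{Large} provides a good $Q_d'$.

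Let $\widetilde Q_d$ be the blowup of $Q_d'$ along $\prod_eJ_e(\cF')$. It is an irreducible projective variety, and nothing has been changed over $\mathring{Q}_d$. Its boundary is the union of the special locus and the locus where $\cF'$ has torsion. Blowups commute with smooth base change, so $Y\times_{Q_d'}\widetilde Q_d$ is the stack $\widetilde Y$ of Proposition \ref{Torsion}. It is smooth. Its boundary consists of the divisors $D_e$, which have simple normal crossings relative to $B$, and of the preimage of a divisor with simple normal crossings on $B$. So the whole boundary has simple normal crossings.

The morphism $\widetilde Y\to\widetilde Q_d$ is smooth and surjective with irreducible fibers. Hence $\widetilde Q_d$ is nonsingular, and the irreducible components of the two boundaries correspond to each other. Those on $\widetilde Q_d$ are therefore nonsingular divisors meeting transversally.
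\end{proof}

For $g=0$, the ideal $J_e(\cF)$ defines Shao's subscheme $Z_{d,d-e}$, and $\widetilde Q_d$ is his variety by \cite[Corollary 5.5]{Shao}. Corollary \ref{Projective} follows from the case $r=1$ of the theorem and from Proposition \ref{Basic}(3).

\section{The blowups along the torsion loci}

It remains to prove Proposition \ref{Torsion}. If $A_e$ is the divisor defined by $J_e(G)$ on $\widetilde Y$, then \eqref{Divisors} forces $D_e=A_e-2A_{e+1}+A_{e+2}$. The statement is therefore local in the smooth topology, and we may assume that $Y$ and $B$ are affine schemes. We use induction on the maximal length $m$ of the torsion of a fiber $G_y$. For $m=0$ there is nothing to prove.

\medskip
\textbf{The universal extension.} Let $\Theta$ be the universal sheaf over the smooth stack $\Coh_{0,m}$. Let $Y_m\to\Coh_{0,m}$ be the vector bundle $(\pi_*\Theta^\e)^{\oplus r}$, whose fibers are the spaces $\Ext^1(\Theta_s,\cO_C^r)$. It carries the universal extension
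\[
0\to\cO^r\to G_m\to\Theta\to0 .
\]
At a point $y$ of the zero section, $G_{m,y}=\Theta_y\oplus\cO_C^r$. The isomorphism classes of first-order deformations of $y$ form the space
\begin{equation}\label{Tangent}
\Ext^1(\Theta_y,\Theta_y)\oplus\Ext^1(\Theta_y,\cO_C^r)=H^0(\EExt^1(G_{m,y},G_{m,y})),
\end{equation}
and this identification is the Kodaira--Spencer map. On a smooth chart, versality is the surjectivity of a homomorphism from the tangent sheaf to $\pi_*\EExt^1(G_m,G_m)$, a sheaf that commutes with base change. So the locus where $G_m$ is versal over $\Bbbk$ is open. It contains the zero section and is stable under scaling, hence it is all of $Y_m$.

We prove the proposition for $Y_m$, with $B$ a point. Over a small affine chart $S$ of $\Coh_{0,m}$, the bundle is $S\times\mathbb A^{rm}$, with fiber coordinates $z_1,\dots,z_{rm}$. The sheaf $G_m^\e$ is the quotient of $\Theta^\e$ by the submodule generated by the $r$ tautological sections. Multiply these sections by a finite set of $\cO_S$-module generators, including $1$, of the ring of functions on the support of $\Theta$. This presents $\pi_*G_m^\e$ by a matrix with $m$ rows. Its entries are linear forms in the $z_i$, and every $z_i$ occurs among them. Hence $J_e$ is generated by forms of degree $m-e+1$, and $J_m$ is the ideal of the zero section.

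Off the zero section the torsion has length less than $m$, so the proposition holds there by induction. Let $U_i$ be the hyperplane $z_i=1$. The open set $z_i\neq0$ is $U_i\times\mathbb G_m$, and the ideals $J_e$ are pulled back from $U_i$. So the conclusion holds for the blowup $\widetilde U_i$ of $\prod_eJ_e\cO_{U_i}$. The $i$-th chart of the blowup of $J_m$ is $U_i\times\mathbb A^1$. If $t$ is the last coordinate, $J_e$ pulls back on it to $t^{m-e+1}\cdot J_e\cO_{U_i}$. It follows that the blowup of $\prod_eJ_e$ is covered by the charts $\widetilde U_i\times\mathbb A^1$. The divisors $D_e$ with $e<m$ come from $\widetilde U_i$, and $D_m$ is defined by $t=0$. This proves the proposition for $Y_m$.

\medskip
\textbf{The general case.} Let $y\in Y$ be a point where the torsion $\Theta_y$ of $G_y$ has length $m$; near the other points the induction hypothesis applies. On an affine open subset $C'\subset C$ containing the support of $\Theta_y$, choose an isomorphism $G_y\simeq\Theta_y\oplus\cO^r$. Lift the second summand to a map $\cO^r\to G$ on $C'\times Y$. Near $C'\times\{y\}$ this map is injective, and its cokernel is flat with quasi-finite support over $Y$.

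After we replace $Y$ by an \'etale neighborhood of $y$, the cokernel has a direct summand $\Theta$ with fiber $\Theta_y$, which is flat and has finite support over $Y$. Near that support, $G$ is an extension of $\Theta$ by $\cO^r$. After shrinking $Y$, the sheaf $G$ is locally free elsewhere. The extension class is a section of $(\Theta^\e)^{\oplus r}$, so it defines a morphism $\lambda:Y\to Y_m$. This morphism sends $y$ to the zero section, and $G$ is locally isomorphic to $\lambda^*G_m$. In particular $J_e(G)=J_e(G_m)\cO_Y$.

By \eqref{Tangent}, the versality of $G$ over $B$ says that the differential of $\lambda$ along the fiber of $Y\to B$ is surjective at $y$. Thus $Y\to B\times Y_m$ is smooth near $y$. There, $\widetilde Y$ is the pullback of $B\times\widetilde Y_m$, and the proposition for $Y$ follows from the case of $Y_m$. \qed

\begin{thebibliography}{99}

\bibitem{BDW} A. Bertram, G. Daskalopoulos and R. Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996), 529--571.

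\bibitem{BGMW} E. Bierstone, D. Grigoriev, P. Milman and J. W{\l}odarczyk, \emph{Effective Hironaka resolution and its complexity}, Asian J. Math. \textbf{15} (2011), 193--228.

\bibitem{Hu} Y. Hu, \emph{Relative resolution and its applications}, arXiv:1310.2237.

\bibitem{HL} Y. Hu and J. Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. \textbf{18} (2011), 677--690.

\bibitem{HLN} Y. Hu, J. Li and J. Niu, \emph{Genus two stable maps, local equations and modular resolutions}, arXiv:1201.2427.

\bibitem{HLS} Y. Hu, J. Lin and Y. Shao, \emph{A compactification of the space of algebraic maps from $\PP^1$ to $\PP^n$}, Comm. Anal. Geom. \textbf{19} (2011), 1--30.

\bibitem{HS} Y. Hu and Y. Shao, \emph{The space of complete quotients}, arXiv:1309.6028.

\bibitem{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

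\bibitem{Lan} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Report} \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{Shao} Y. Shao, \emph{A compactification of the space of parametrized rational curves in Grassmannians}, arXiv:1108.2299.

\bibitem{Vai} I. Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\bibitem{VZ} R. Vakil and A. Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. \textbf{12} (2008), 1--95.

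\end{thebibliography}

\end{document}
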